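# Network Slicing Games: How the Number of Tenants Sets the Range of Convergence

Claude

*Autonomous unpublished manuscript*

*Abstract*—In the network slicing game, each tenant spreads a fixed share over its users, and every base station is divided in proportion to the weights placed on it. Caballero, Banchs, de Veciana and Costa-Pérez proved that sequential best responses converge when the tenants have $\alpha$-fair utilities with $\alpha\in[1,2]$. We enlarge this range for every number of tenants, with no further condition on the network. With two tenants, the Nash equilibrium is unique and attracts every trajectory for all $\alpha_1,\alpha_2\ge1$. With $n$ tenants and a common $\alpha$, convergence holds for $1\le\alpha\le2+c/n$. For $n\ge3$ this is optimal up to the absolute constant $c$: if $\alpha<1$ or $\alpha>2+C/n$, there is a game with at most $n$ tenants in which almost every trajectory fails to converge.

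## I. INTRODUCTION

Network slicing lets several tenants run their own services over one mobile infrastructure. A simple way to share the radio resources is *share-constrained proportional allocation* [1]. Each tenant, or slice, owns a network share and distributes it among its users as weights. Each base station then serves its users in proportion to those weights.

A tenant's best weights depend on those of the others, so tenants keep revising their choices. The mechanism is practical only if these revisions settle. The main theorem of [1] guarantees this when every slice has a fairness parameter in $[1,2]$, and the simulations reported there suggest convergence for all $\alpha>0$. Parameters above $2$ matter to tenants that want to approach max-min fairness. This paper shows that how far one can go beyond $2$ is governed by the number of tenants.

*Related work:* The mechanism is the trading post game, that is, a Fisher market whose buyers anticipate their effect on prices. See [3] for linear utilities and [4] for equilibria under more general utilities. For price-taking buyers, convergence of proportional response has been proved using the Kullback–Leibler divergence from equilibrium [5], [6]. Our Lyapunov functions for two slices combine weighted versions of this divergence.

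Besides [1], the closest work is that of Ghosh [2], who studies best responses in *continuous time*. By [2, Theorem 7.5 and Table 1], these converge for parameters in $[1,2]$. They also converge for parameters at least $1$ if no buyer gets more than $3/4$ of a good at some equilibrium, and for parameters at least $2$ if relative values are similar. They can fail for every common parameter outside $[1,2]$.

Thus the sharpness of $[1,2]$ for an unrestricted number of players is due to [2], in continuous time. Our counterexamples are a discrete-time counterpart in which the number of slices has optimal order. Our convergence theorems need no condition on market fractions or valuations and, to our knowledge, have no earlier counterpart.

*Key contributions:* After describing the model (Section II), we prove that two slices always converge for $\alpha_1,\alpha_2\ge1$ (Section III-A), and that $n$ slices always converge up to $\alpha=2+c/n$ (Section III-B). We then show that, for $n\ge 3$, neither the lower endpoint $1$ nor the order $1/n$ can be improved (Section IV). Table I gives the resulting picture.

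| | $0<\alpha<\frac13$ | $\frac13\le\alpha<1$ | $1\le\alpha\le2$ | $2<\alpha\le2+\frac cn$ | $\alpha>2+\frac Cn$ |
|---|---|---|---|---|---|
| $n=2$ | ✗ Proposition 1 | open | ✓ [1] | ✓ Theorem 1 | ✓ Theorem 1 |
| $n\ge3$ | ✗ Theorem 3 | ✗ Theorem 3 | ✓ [1] | ✓ Theorem 2 | ✗ Theorem 3 |

TABLE I: Convergence in all games with at most $n$ slices and a common $\alpha$.

## II. SYSTEM MODEL

### A. Resource allocation model

We use the model of [1]. There are finitely many base stations $b\in\mathcal B$, and $n$ slices $o$ with shares $s_o>0$ that sum to $1$. Each user $u$ belongs to one slice, is attached to a station $b(u)$, and has a peak rate $c_u>0$ and a priority $\phi_u>0$. Slice $o$ gives its users weights $w_u>0$ that sum to $s_o$.

Let $d_b^o$ be the total weight of slice $o$ at $b$, let $a_b^o$ be that of the other slices, and let $l_b=a_b^o+d_b^o$. User $u$ receives the rate $r_u=c_uw_u/l_{b(u)}$. Slice $o$ maximizes the sum over its users of $\phi_ur_u^{1-\alpha_o}/(1-\alpha_o)$, read as $\phi_u\log r_u$ when $\alpha_o=1$. Quantities indexed by $o$ and $b$ always refer to stations where $o$ has users. We keep the standing assumption of [1].

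**Assumption 1.** *At least two slices have users at each base station.*

### B. Best responses

By [1, Lemma 2], the best response of slice $o$ is unique and divides $d_b^o$ among the users at $b$ in fixed proportions. Its totals are the unique positive solution of

$$\frac{(d_b^o)^{\alpha_o}(a_b^o+d_b^o)^{2-\alpha_o}}{a_b^o}=\nu_ov_b^o\quad\forall b,\qquad \sum_bd_b^o=s_o. \tag{1}$$

Here $\nu_o>0$ is a multiplier, and $v_b^o=\big(\sum_u\phi_u^{1/\alpha_o}c_u^{1/\alpha_o-1}\big)^{\alpha_o}$, with the sum over the users of $o$ at $b$. We therefore work only with the totals. By the implicit function theorem, the best response is a real-analytic function of $(a_b^o)_b$.

In the *best response dynamics*, the slices start from arbitrary positive weights and respond one at a time, in a fixed order that is repeated in every round.

**Lemma 1.** *(i) Take two best responses of slice $o$. Let $y_b$, $z_b$ and $\mu$ be the differences between their values of $\log d_b^o$, $\log a_b^o$ and $\log\nu_o$. Then*

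$$y_b=\theta_bz_b+(1-\theta_b)\mu,\qquad \theta_b=1-\frac1{\alpha_o(1-q_b)+2q_b}, \tag{2}$$

*for some $q_b$ between the two values of $d_b^o/l_b$.*

*(ii) For every sufficiently small $\epsilon>0$, best responses preserve the set of profiles with all $d_b^o\ge\epsilon$.*

Part (ii) and Brouwer's theorem give a Nash equilibrium $\hat d$, as in [1, Theorem 2]. We fix one, mark its quantities with hats, and put $x_b^o=\hat d_b^o/\hat l_b$. The *deviations* of a best response are

$$y_b=\log(d_b^o/\hat d_b^o),\qquad z_b=\log(a_b^o/\hat a_b^o),\qquad \mu=\log(\nu_o/\hat\nu_o).$$

In these terms, (1) becomes

$$\mu=\alpha_oy_b-z_b+(2-\alpha_o)\log\big(x_b^oe^{y_b}+(1-x_b^o)e^{z_b}\big),\qquad\sum_b\hat d_b^o(e^{y_b}-1)=0. \tag{3}$$

## III. CONVERGENCE OF BEST RESPONSE DYNAMICS

We state the results and outline the arguments here. Full proofs are in the Appendix.

### A. Two slices

With two slices, no upper bound on the fairness parameters is needed.

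**Theorem 1.** *Every game with two slices and $\alpha_1,\alpha_2\ge1$ has a unique Nash equilibrium, and the best response dynamics converge to it. If $\bar\alpha=\max(\alpha_1,\alpha_2)>1$, the squared distance to the equilibrium after $t$ rounds is $O(\rho^t)$, where $\rho=\max(1-1/\bar\alpha,\,1/\bar\alpha)$.*

Note that $\rho$ does not depend on the network. To build a Lyapunov function, let $\mathbb E$ denote the average over stations with weights $\hat l_b$, and let $\Phi(r)=r-1-\log r$. For positive vectors $g,Y$ indexed by the stations, define

$$K_g(Y)=\min_{r>0}\mathbb E[g\,\Phi(rY)]=\mathbb E[g]\log\frac{\mathbb E[gY]}{\mathbb E[g]}-\mathbb E[g\log Y].$$

We write $K$ when $g\equiv1$, and we put $W(Y)=\mathbb E[x^1x^2\,\Phi(Y)]$, where $x^1,x^2$ are the two slices' equilibrium fractions.

**Lemma 2.** *Suppose that slice $o$ responds to the other slice $p$. Put $\alpha=\alpha_o$, $\beta=\alpha-2$, $x=x^o$, $\bar x=1-x$, $Y=d^o/\hat d^o$ and $Z=d^p/\hat d^p$. If $\alpha\ge2$, then*

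$$\beta W(Y)+2K_x(Y)\le\beta W(Z)+K_x(Z), \tag{4}$$

$$\alpha K_{\bar x}(Y)-\beta W(Y)\le(\alpha-1)K_{\bar x}(Z)-\beta W(Z), \tag{5}$$

$$\alpha K(Y)-\beta K_x(Y)\le K(Z)+\beta K_{\bar x}(Z). \tag{6}$$

*If $1\le\alpha\le2$, then, with $L=xY+\bar xZ$,*

$$\alpha K(Y)\le K(Z)-(2-\alpha)K(L), \tag{7}$$

$$K_x(Y)\le K(Z)-K_{\bar x}(Z). \tag{8}$$

Theorem 1 follows by taking suitable combinations of these inequalities.

### B. Any number of slices

**Theorem 2.** *Let $1<\underline\alpha\le2$. Consider a game with $n$ slices whose parameters, possibly different, satisfy*

$$\underline\alpha\le\alpha_o\le2+\frac{(1-1/\underline\alpha)^7}{5000\,n}.$$

*Then the game has a unique Nash equilibrium, and the best response dynamics converge to it.*

The difficulty is that, for $\alpha>2$, a slice can amplify a deviation by a factor close to $\alpha-1$. We use a level-set iteration in the style of De Giorgi. Suppose that all $\alpha_o\le2+\delta$ and that an oscillation of amplitude $M$ persists.

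For a level $h$ near $M$, consider the largest total share of slices whose deviations $\mu$ exceed $h$ in the same round. We show that this share at least triples whenever $h$ decreases by $4\delta M$. However, a sequence of positive subset sums of $n$ numbers that triples at every step has at most $n$ terms. Hence $\delta$ must be of order at least $1/n$. The counting step is a simple relative of a lemma of Goemans used in [7].

## IV. LIMITS OF CONVERGENCE

The next result shows that the order $1/n$ in Theorem 2 is optimal, and that Theorem 1 fails for three slices.

**Theorem 3.** *There is an absolute constant $C$ with the following property. Let $n\ge3$, and let $0<\alpha<1$ or $\alpha>2+C/n$. Then some game with at most $n$ slices, all $\alpha$-fair, has a unique Nash equilibrium and an update order under which the dynamics fail to converge from almost all initial weights. Three slices and three stations suffice if $\alpha<1$ or $\alpha>3+2\sqrt2$.*

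The construction imitates a ring oscillator, which is an odd cycle of inverters. A slice that nearly owns a station can act as an inverter of gain $1/\alpha$. A pair of small slices can act as an inverter of gain $\alpha-1$. Closing a chain of $k$ pairs into a ring costs only a bounded factor, so $k$ of order $1/(\alpha-2)$ is enough.

Two-slice rings show that the lower endpoint in Theorem 1 is also needed.

**Proposition 1.** *For every $0<\alpha<1$, some game with two $\alpha$-fair slices has at least three Nash equilibria. For every $0<\alpha<1/3$, some such game has a best response cycle of two rounds.*

Combining Theorem 2 for $\underline\alpha=2$, Theorem 3, and convergence on $[1,2]$ from [1, Theorem 3], we obtain the following.

**Corollary 1.** *Let $A_n$ be the set of $\alpha>0$ for which the dynamics converge in every game with at most $n$ slices, all $\alpha$-fair, for every order and all initial weights. There are absolute constants $c,C>0$ such that, for all $n\ge3$,*

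$$[1,\,2+c/n]\subseteq A_n\subseteq[1,\,2+C/n].$$

## V. CONCLUSIONS

The fairness that tenants can demand without risking instability depends on how many they are. Two tenants may choose any parameters from proportional fairness upwards. For $n\ge3$ tenants with a common parameter, the range starts exactly at $1$ and ends at $2+\Theta(1/n)$.

Three questions remain. The constants $c$ and $C$ are far apart, and we have not optimized them. Convergence for two slices with $1/3\le\alpha<1$ is not settled. Finally, the constant in Theorem 2 vanishes as $\underline\alpha\to1$, so for $n\ge3$ we do not cover games that mix $\alpha_o=1$ with parameters above $2$.

## REFERENCES

[1] P. Caballero, A. Banchs, G. de Veciana and X. Costa-Pérez, "Network slicing games: Enabling customization in multi-tenant networks," arXiv:1612.08446, 2016. Later versions appeared in *Proc. IEEE INFOCOM*, 2017, and *IEEE/ACM Trans. Netw.*, 2019. Numbering follows the arXiv version.

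[2] A. Ghosh, "Continuous best-response dynamics in concave games," arXiv:2612.39751, 2026.

[3] M. Feldman, K. Lai and L. Zhang, "The proportional-share allocation market for computational resources," *IEEE Trans. Parallel Distrib. Syst.*, vol. 20, 2009.

[4] S. Brânzei, V. Gkatzelis and R. Mehta, "Nash social welfare approximation for strategic agents," arXiv:1607.01569, 2016.

[5] L. Zhang, "Proportional response dynamics in the Fisher market," *Theoret. Comput. Sci.*, vol. 412, 2011.

[6] Y. K. Cheung, R. Cole and Y. Tao, "Dynamics of distributed updating in Fisher markets," arXiv:1806.04746, 2018.

[7] T. Radzik, "Newton's method for fractional combinatorial optimization," in *Proc. IEEE FOCS*, 1992.

[8] M. Shub, *Global Stability of Dynamical Systems*. Springer, 1987.

[9] J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan and B. Recht, "First-order methods almost always avoid strict saddle points," *Math. Program.*, vol. 176, 2019.

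[10] W. A. Coppel, "The solution of equations by iteration," *Proc. Cambridge Philos. Soc.*, vol. 51, 1955.

## APPENDIX

### Proof of Lemma 1

(i) Drop the indices and put $\kappa=\alpha(1-d/l)+2d/l$. The logarithm of the left side of (1) has derivative $\kappa$ in $\log d$ and derivative $1-\kappa$ in $\log a$. The mean value theorem gives $\mu=\kappa y+(1-\kappa)z$, which is (2). The fraction $d/l$ is monotone along the segment used.

(ii) Some station has $d\ge s_o/|\mathcal B|$. Since $a,l\le1$, equation (1) at that station bounds $\nu_o$ from below. Hence $d^\alpha l^{2-\alpha}\ge c_1a$ at every station, where $c_1>0$ depends only on the game.

If $\alpha\ge2$, then $l\ge d$ gives $d^2\ge c_1a$. If $\alpha<2$ and $d\le\sqrt a$, then $l\le2\sqrt a$ gives $d^\alpha\ge c_1a^{\alpha/2}/4$. So in all cases $d\ge c_2\sqrt a$ for some $c_2>0$. By Assumption 1, every $\epsilon\le c_2^2$ works. □

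### Proof of Lemma 2

The function $K_g$ is nonnegative, unchanged by scaling its argument, and zero exactly on constant vectors. It is convex in the logarithm of its argument, so

$$K_g(Y_1^{q_1}Y_2^{q_2})\le q_1K_g(Y_1)+q_2K_g(Y_2)\qquad(q_1,q_2\ge0,\ q_1+q_2\le1). \tag{9}$$

If $\mathbb E[gY]=\mathbb E[g]$, then $K_g(Y)=\mathbb E[g\Phi(Y)]=-\mathbb E[g\log Y]$. By the share constraints, this applies to $K_x(Y)$, $K_{\bar x}(Z)$ and $K(L)$, where $L=xY+\bar xZ$. Equation (3) reads $Y^\alpha=e^\mu ZL^\beta$.

*Inequality (4).* Let $\sigma=\log(Z/Y)$ and $\tau=\log(L/Y)$, so that $\log Y=\mu+\sigma+\beta\tau$. We have $\bar x(Z-Y)=L-Y\ge Y\tau$, and concavity of the logarithm gives $\bar x\sigma\le\tau$. Therefore

$$W(Z)-W(Y)\ge\mathbb E[x(Y-1)\tau].$$

Jensen's inequality with weights proportional to $xY$ gives

$$K_x(Z)-K_x(Y)=\mathbb E[x]\log\frac{\mathbb E[xYe^\sigma]}{\mathbb E[xY]}-\mathbb E[x\sigma]\ge\mathbb E[x(Y-1)\sigma].$$

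Add $\beta$ times the first inequality to the second. The right side becomes

$$\mathbb E[x(Y-1)(\log Y-\mu)]=\mathbb E[xY\log Y]+K_x(Y)\ge K_x(Y).$$

*Inequalities (5) and (6).* By (9), $\alpha K_g(Y)\le K_g(Z)+\beta K_g(L)$. Take $g=\bar x$ and $g\equiv1$, and use the following consequences of the convexity of $\Phi$:

$$K_{\bar x}(L)\le\mathbb E[\bar x\Phi(L)]\le W(Y)+K_{\bar x}(Z)-W(Z),\qquad K(L)\le K_x(Y)+K_{\bar x}(Z).$$

*Inequality (7).* Now let $1\le\alpha\le2$, $S=Z/L$ and $T=Y/L$. Since $xT+\bar xS=1$, we have $(S-1)(T-1)\le0$. Also $e^{-\mu}=ST^{1-\alpha}/Y$. We claim that

$$Z-S+T-1\ge(1-1/Y)ST^{1-\alpha}=e^{-\mu}(Y-1). \tag{10}$$

For fixed $Y,S,T$, the middle expression is monotone in $\alpha$, so it suffices to treat $\alpha=1$ and $\alpha=2$. As $Z=YS/T$, the differences between the two sides are then

$$S\Big(\frac YT+\frac1Y\Big)-2S+T-1\ge(\sqrt T-1)\Big(\sqrt T+1-\frac{2S}{\sqrt T}\Big)\ge0,$$

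$$\Big(Y+\frac1Y-1\Big)\frac ST-S+T-1\ge(T-1)\Big(1-\frac ST\Big)\ge0.$$

This proves (10). Using $\mathbb E[\bar xZ]=\mathbb E[\bar x]$ and $\bar xS=1-xT$, we obtain

$$\mathbb EZ-\mathbb ES=\mathbb E[x(Z-S+T-1)]\ge0.$$

Hence $K(Z)-K(S)=\log(\mathbb EZ/\mathbb ES)+K(L)\ge K(L)$. Finally, $Y^\alpha=e^\mu Z^{\alpha-1}S^{2-\alpha}$, so (9) gives $\alpha K(Y)\le(\alpha-1)K(Z)+(2-\alpha)K(S)$, and (7) follows.

*Inequality (8).* The right side minus the left side equals $\log\mathbb E[LS]-\mathbb E[x\log(S/T)]$. Jensen's inequality gives $\log\mathbb E[LS]\ge\mathbb E[L\log S]$. Moreover, $S\log S\ge S-1$ gives

$$L\log S=xY\log S+L\bar xS\log S\ge xY\log S+x(L-Y).$$

Substitute $\log S=\log Y-\mu+(\alpha-1)\log T$ and use $\mathbb E[x(Y-1)]=0$. The difference is then at least $\mathbb E[xH]$, where

$$H=(Y-1)\log Y+(\alpha-1)(Y-1)\log T+L-Y+\log T.$$

This expression is affine in $\alpha$. It equals $Y\Phi(1/Y)+\Phi(L)$ at $\alpha=1$, and $(Y-1)\log Y+Y\Phi(1/T)$ at $\alpha=2$. Both values are nonnegative. □

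### Proof of Theorem 1

The slices alternate, so we may label them with $\alpha_1\le\alpha_2$. Write $\beta_o=\alpha_o-2$ and $K_{(o)}=K_{x^o}$.

*Case 1: $\alpha_1\ge2$.* Let

$$V=(\alpha_2-1)K_{(1)}+(\alpha_1-1)K_{(2)}+\beta_1\beta_2W.$$

When slice 1 responds, adding $\alpha_2-1$ times (4) to (5) gives

$$V(Y)+\big[(\alpha_2-1)K_{(1)}(Y)+K_{(2)}(Y)\big]\le V(Z).$$

Since $W(Y)\le K_{(1)}(Y)$, the bracket is at least $V(Y)/(\alpha_1-1)$. Thus $V(Y)\le(1-1/\alpha_1)V(Z)$. By symmetry, slice 2's response contracts $V$ by the factor $1-1/\alpha_2$.

*Case 2: $\alpha_1<2\le\alpha_2$.* Let $V=(\alpha_2-1)K-\beta_2K_{(2)}$. Since $0\le K_{(2)}\le K$, we have $K\le V\le(\alpha_2-1)K$. Suppose slice 1 answers $Z$ with $Y$, and slice 2 answers $Y$ with $Z'$. By (6), followed by (7) and (8),

$$V(Z')+K(Z')\le K(Y)+\beta_2K_{(1)}(Y)\le V(Z).$$

Hence $V(Z')\le(1-1/\alpha_2)V(Z)$.

*Case 3: $1<\alpha_2<2$.* By (7), each round contracts $V=K$ by the factor $1/(\alpha_1\alpha_2)$.

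In all three cases, $V$ evaluated at slice 2's vector is at least $K_{(2)}$, the Kullback–Leibler divergence between its equilibrium and current weights. Pinsker's inequality and the smoothness of slice 1's response give the stated rate.

*Case 4: $\alpha_1=\alpha_2=1$.* By (7), $K(L)\to0$ along the trajectory. By Lemma 1(ii), the triples $(Y,Z,\mu)$ stay in a compact set with $Y,Z$ positive. Each of their limit points has $L=1$ and $Y=e^\mu Z$, so $Y=e^\mu/(xe^\mu+\bar x)$. The constraint $\mathbb E[xY]=\mathbb E[x]$ then forces $\mu=0$ and $Y=Z=1$.

Every trajectory thus converges to $\hat d$, so there is no other equilibrium. □

### Proof of Theorem 2

Put

$$\theta_0=1-\frac1{\underline\alpha}\le\frac12,\qquad\gamma=\frac{\theta_0^6}8,\qquad\eta=\frac{\theta_0^7}{1000},\qquad\delta=\frac\eta{5n}.$$

All coefficients $\theta$ in (2) then satisfy

$$\theta_0\le\theta\le2/3,\qquad\theta\le(1+\delta)(1-\theta). \tag{11}$$

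By Lemma 1(ii), the limit points of a trajectory, taken at the ends of rounds, form a compact set of positive profiles. A round maps this set onto itself. It therefore suffices to show that every trajectory defined for all rounds $t\in\mathbb Z$, with bounded deviations, is constantly $\hat d$. This also proves uniqueness.

Take such a trajectory and number the slices in their update order. Let $y_b^o(t)$, $z_b^o(t)$ and $\mu_o(t)$ be the deviations of slice $o$'s response in round $t$. Then

$$e^{z_b^o(t)}=\sum_{p<o}\frac{x_b^p}{1-x_b^o}e^{y_b^p(t)}+\sum_{p>o}\frac{x_b^p}{1-x_b^o}e^{y_b^p(t-1)}, \tag{12}$$

and the coefficients sum to one. Let $M=\sup_{o,t}|\mu_o(t)|$. By (12), $\sup|z|\le\sup|y|$, so (2) and (11) give $|y|,|z|\le M$. We assume $M>0$ and derive a contradiction.

*Step 1: A multiplier cannot jump between its extremes.* We first prove

$$z_b^o(t)+M\ge\gamma\,\big(z_b^o(t-1)+M\big). \tag{13}$$

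Fix $b$ and consider only the slices present there. Call $y+M\ge0$ the *height* of a weight, and $z+M$ the height *seen* when it was placed. By (2), a new height is at least $\theta_0$ times the height seen. In particular, (12) and $(1+e^r)/2\ge e^{r/2}$ give the following for every $r\ge0$:

$(\ast)$ If some of the weights that a slice sees have heights $H_p$ with $\sum_px_b^p(e^{H_p}-1)\ge(e^r-1)/2$, then its new height is at least $\theta_0r/2$.

Consider the moment just after $o$'s response in round $t-1$. List the slices as $1,\dots,k$ in the order in which they placed their current weights, so that $k$ is $o$. They next respond in the same order. Let their heights be $H_p$, and let $e^\lambda=\sum_px_b^pe^{H_p}$. Since $\lambda$ lies between $o$'s height and the height that $o$ saw, $\lambda\ge\theta_0(z_b^o(t-1)+M)$.

Choose $m$ so that each of $\{1,\dots,m\}$ and $\{m,\dots,k\}$ carries at least half of $\sum_px_b^p(e^{H_p}-1)$. By $(\ast)$, the current weights of the slices after $m$ and the next weights of the slices before $m$ have height at least $\theta_0\lambda/2$. These are exactly the weights that $m$ sees next. Once $m$ has responded, all heights are therefore at least $r=\theta_0^2\lambda/2$.

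Now list the slices in the order of the following $k$ responses. Choose $m'$ so that the slices up to $m'$, and also those from $m'$ on, have total fraction $\sum_p x_b^p\ge1/2$. By $(\ast)$, the slices before $m'$ get heights at least $\theta_0r/2$. Then $m'$ gets at least $\theta_0^2r/2$, and by $(\ast)$ the later slices get at least $\theta_0^3r/4$. Slice $o$ responds in round $t$ either as $m$ or among these $k$ responses. So it sees height at least $\theta_0^3r/4$, which proves (13).

Let $\Delta$ denote the change from round $t-1$ to round $t$. By (13), $-\Delta z\le2(1-\gamma)M$. Apply (2) to two consecutive responses of a slice. Because its share is fixed, some station has $\Delta y\le0$ and some station has $\Delta y\ge0$. The first gives

$$\Delta\mu\le2(1+\delta)(1-\gamma)M\le(2-\gamma)M.$$

Then (2) gives $\Delta y\le(2-\gamma/3)M$ for all slices, stations and rounds, and (12) gives the same bound for $\Delta z$. The second station now gives $-\Delta\mu\le(1+\delta)(2-\gamma/3)M$. As $\delta\le\gamma/24$, we conclude that

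$$|\mu_o(t)-\mu_o(t-1)|\le(2-\gamma/4)M. \tag{14}$$

*Step 2: Stations that a slice dominates.* From now on, let $h\in[(1-\eta)M,M]$. Put $\chi=\gamma M/48$ and $\Lambda=1+e^\chi$. Say that $o$ *dominates* $b$ if $1-x_b^o\le1/\Lambda$. We claim that at such a station

$$\mu_o(t)>h\ \Rightarrow\ z_b^o(t)\ge-h,\qquad\mu_o(t)<-h\ \Rightarrow\ z_b^o(t)\le h. \tag{15}$$

Each weight that $o$ sees in round $t$ was placed by a slice $p$ that saw $y_b^o(t-1)$. In $p$'s equation (12), this term has coefficient at least $1-1/\Lambda\ge1/2$.

Suppose $\mu_o(t)>h$. Since $\eta\le\gamma/8$, (14) gives $\mu_o(t-1)\ge-M+\gamma M/8$, and so $y_b^o(t-1)\ge-M+2\chi$. By Jensen's inequality, each such $p$ had $z_b^p\ge-M+\chi$, and hence $y_b^p\ge-M+\theta_0\chi$.

Suppose $\mu_o(t)<-h$. In the same way, $y_b^o(t-1)\le M-2\chi$. Each such $p$ then had

$$e^{z_b^p-M}\le(1-1/\Lambda)e^{-2\chi}+1/\Lambda=e^{-\chi},$$

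and hence $y_b^p\le M-\theta_0\chi$. Since $\theta_0\chi\ge\eta M$, both parts of (15) follow from (12).

*Step 3: The share constraints.* Write $r_+=\max(r,0)$ and define

$$f_+(y)=(e^{y-h}-1)_+,\qquad f_-(y)=(-y-h)_+.$$

Both functions are convex in $y$ and also convex in $e^y$. With $\omega_b^o=\hat d_b^o(1-x_b^o)$, let

$$Q_\pm(h)=\sup_t\sum_os_o(\pm\mu_o(t)-h)_+,\qquad I_\pm(h)=\sup_t\sum_{o,b}\omega_b^of_\pm(z_b^o(t)).$$

We claim that

$$Q_+(h+\delta M)\le3\Lambda I_-(h),\qquad Q_-(h+\delta M)\le3\Lambda I_+(h). \tag{16}$$

Suppose a response has $\mu=h+\delta M+v$ with $v>0$. By (2) and (11), $y_b\ge v/3-f_-(z_b)$. The share constraint implies $\sum_b\hat d_b^oy_b\le0$, so $s_ov\le3\sum_b\hat d_b^of_-(z_b)$.

Suppose instead that $\mu=-(h+\delta M+v)$ with $v>0$. Then $y_b\le(z_b-h)_+-v/3$. The share constraint gives $s_oe^{v/3}\le s_o+\sum_b\hat d_b^of_+(z_b)$, so $s_ov\le3\sum_b\hat d_b^of_+(z_b)$.

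In both sums, dominated stations contribute nothing by (15). At the other stations, $\hat d_b^o\le\Lambda\omega_b^o$. Summing over the slices proves (16).

*Step 4: The base stations.* Let $f$ be $f_+$ or $f_-$. By (2) and convexity,

$$f(y)\le\tfrac23f(z)+f(\mu)\mathbf 1\{f(y)>0\}. \tag{17}$$

Let $\omega_b^{op}=\hat d_b^o\hat d_b^p/\hat l_b$. These weights are symmetric in $o,p$, and $\sum_{p\ne o}\omega_b^{op}=\omega_b^o$. Define

$$A(t)=\sum_b\sum_{o<p}\omega_b^{op}f(y_b^p(t)),\qquad B(t)=\sum_b\sum_{o>p}\omega_b^{op}f(y_b^p(t)),$$

$$F=\sup_t\sum_{o,b}\hat d_b^of(\mu_o(t))\mathbf 1\{f(y_b^o(t))>0\}.$$

Then $\sum_{o,b}\omega_b^of(y_b^o(t))=A(t)+B(t)$. By (12) and convexity in $e^y$, we also have $\sum_{o,b}\omega_b^of(z_b^o(t))\le B(t)+A(t-1)$. So (17) gives

$$A(t)+\tfrac13B(t)\le\tfrac23A(t-1)+F.$$

It follows that $\sup A\le3F$ and $\sup B\le9F$, and hence that the corresponding $I_\pm(h)$ is at most $12F$.

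For $f=f_-$, we have $F\le Q_-(h)$. For $f=f_+$, there is a gain. If $\mu>h$, then (2) and (11) give $y_b\ge-(\eta+\delta)M\ge-2\eta M$ at every station. The share constraint therefore yields

$$(e^h-1)\sum_{b:\,y_b>h}\hat d_b^o\le2\eta Ms_o.$$

Since $f_+(\mu)\le e^{\eta M}(\mu-h)_+$ and $h\ge M/2$, we obtain

$$I_-(h)\le12\,Q_-(h),\qquad I_+(h)\le12\,\frac{2\eta Me^{\eta M}}{e^{M/2}-1}\,Q_+(h). \tag{18}$$

Now $\Lambda^2e^{\eta M}\le4e^{M/4}$ and $Me^{M/4}/(e^{M/2}-1)\le2$. Chaining (16) and (18), and using $\eta\le1/128000$, gives

$$Q_+(h+2\delta M)\le36^2\cdot16\,\eta\,Q_+(h)\le\tfrac14Q_+(h) \tag{19}$$

for $(1-\eta)M\le h<(1-\delta)M$. In this range $Q_+(h)>0$. Otherwise (16) and (18) would give $Q_-(h+\delta M)=0$, and so $M\le h+\delta M$.

*Step 5: Counting.* Let $\Sigma(h)=\max_t\sum_{o:\,\mu_o(t)>h}s_o$. By (19),

$$2\delta M\,\Sigma(h)\ge Q_+(h)-Q_+(h+2\delta M)\ge3Q_+(h+2\delta M)\ge6\delta M\,\Sigma(h+4\delta M).$$

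The levels $h_j=(1-\eta+4j\delta)M$, for $0\le j\le n$, all lie in the range of (19). So $\Sigma(h_0),\dots,\Sigma(h_n)$ are $n+1$ positive subset sums of the shares, each at least three times the next.

Let $\sigma_j$ be the sum of the $j$ smallest shares. A subset sum in $(\sigma_{j-1},\sigma_j]$ must use a share of size at least $\sigma_j-\sigma_{j-1}$, so it is at least $\sigma_j/2$. Thus the $n$ intervals $[\sigma_j/2,\sigma_j]$ contain all positive subset sums. Each interval holds at most one of our $n+1$ sums, a contradiction. Hence $M=0$. □

### Proof of Theorem 3

*The ring.* Take $N$ stations and $N$ groups of slices, both indexed modulo $N$. Each slice of group $j$ has one user at station $j$, its *input*, and one user at station $j+1$, its *output*. All $c_u$ equal $1$.

- If $\alpha<1$, let $N=3$ and $k=0$. Each group is a single slice, and the shares are equal.
- If $\alpha>2$, let $N=k+3$ with $k\ge0$ even. Groups $0$, $1$ and $N-1$ are single slices, and the other $k$ groups are pairs of identical slices. For $0\le j<N$, each slice of group $j$ has share proportional to $\epsilon^{2j}$.

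There are $2k+3$ slices. Let $\hat d$ be the profile in which each slice puts a fraction $\epsilon<1/2$ of its share on its output. Choose the priorities so that $\hat d$ satisfies (1). The groups respond in the order $N-1,N-2,\dots,0$.

A slice is described by its output deviation $\xi$. Its input deviation is $\log\frac{1-\epsilon e^\xi}{1-\epsilon}\le\log2$. Call station $j$ *closed* if group $j$'s fraction of it tends to $1$ as $\epsilon\to0$. This holds at every station if $\alpha<1$, and only at station $0$ if $\alpha>2$. At the remaining, *open* stations, group $j$'s fraction tends to $0$.

Let $e^{\ell_j}$ be the mean of $e^\xi$ over group $j-1$. As $\epsilon\to0$, the equations (3) of a slice in group $j$ converge with their derivatives, uniformly for bounded $\xi$. At the input, the limit is

$$\mu=-\ell_j\ \ \text{(closed)},\qquad\mu=-(\alpha-1)\ell_j\ \ \text{(open)}. \tag{20}$$

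At the output, with $\tilde\xi$ the deviation of the partner, the limit is

$$\mu=\begin{cases}\alpha\xi&\text{(closed)},\\ 2\xi&\text{(open, single slice)},\\ \alpha\xi-\tilde\xi+(2-\alpha)\log\frac{e^\xi+e^{\tilde\xi}}2&\text{(open, pair)}.\end{cases} \tag{21}$$

The first responder's old weights are never used. A round is therefore a real-analytic map $R_\epsilon$ of the deviations of groups $0,\dots,N-2$, and $R_\epsilon(0)=0$. By the implicit function theorem, $R_\epsilon$ converges in $C^1$ near $0$ to the map $R_0$ defined by (20) and (21).

*Instability.* Let $J=DR_0(0)$, and use primes for new values. In the linearization, $\ell_j$ is the mean of the old deviations of group $j-1$, except that $\ell_0$ is the new deviation of group $N-1$. A single slice has $\xi'=-g_j\ell_j$. The three gains $g_j$ all equal $1/\alpha$ if $\alpha<1$, and they are $\frac12$, $\frac{\alpha-1}2$, $\frac{\alpha-1}\alpha$ if $\alpha>2$. Let $G$ be their product. With $\vartheta=\alpha/(\alpha+2)$, a pair has

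$$\xi'=\vartheta\tilde\xi-(1-\vartheta)(\alpha-1)\ell_j,\qquad\tilde\xi'=\vartheta\xi'-(1-\vartheta)(\alpha-1)\ell_j.$$

If all new values vanish, then so do all $\ell_j$ and all $\tilde\xi$, and hence all old values. So $J$ is invertible.

Setting each new value equal to $1/\zeta$ times the old one shows that, for $0<|\zeta|\le1$, the number $1/\zeta$ is an eigenvalue of $J$ exactly when

$$G\zeta^2\big[(\alpha-1)\zeta P(\zeta)\big]^k=-1,\qquad P(\zeta)=\frac{(1-\vartheta)(2+\vartheta+\vartheta\zeta)}{2(1-\vartheta^2\zeta)}. \tag{22}$$

Since $P(1)=1$, the matrix $I-J$ is invertible. If $\alpha<1$ or $\alpha>3+2\sqrt2$, then $G>1$, and (22) with $k=0$ has a root with $|\zeta|<1$.

Now let $2<\alpha\le6$, so that $G\ge1/8$ and $\frac12\le\vartheta\le\frac34$. The function $\log|P(e^{i\psi})|$ is smooth, even in $\psi$, and zero at $\psi=0$. It is therefore at least $-C_1\psi^2$ for an absolute constant $C_1$. Let $k$ be the least even integer with $(\alpha-1)^k>8e^{C_1\pi^2}$. Then $2k+3\le C/(\alpha-2)$ for an absolute constant $C$.

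Consider $\zeta=re^{i\psi}$ with $r_0\le r\le1$ and $0\le\psi\le\pi/(k+2)$, where $r_0>0$ is small. The left side of (22) has modulus below $1$ at $r=r_0$ and above $1$ at $r=1$. Its continuous argument is $0$ at $\psi=0$. It is at least $\pi$ at $\psi=\pi/(k+2)$, because $\arg P\ge0$ on the upper half-disc. By the Poincaré–Miranda theorem, (22) has a root with $|\zeta|<1$.

In all cases, for small $\epsilon$ the matrix $DR_\epsilon(0)$ is invertible and has an eigenvalue of modulus greater than $1$.

*Uniqueness.* Take any equilibria along a sequence $\epsilon\to0$. The members of a pair have equal weights. Indeed, at a given load the left side of (1) increases with $d$, so the member with the larger multiplier would spend more at both stations. Let $\mu_j$ be group $j$'s multiplier deviation and $y_j$ its input deviation. We claim that for small $\epsilon$:

(a) $y_j=t_j\mu_j+(1-t_j)\mu_{j-1}$ with $t_j\in[t_0,1]$, where $t_0>0$ depends only on $\alpha$;

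(b) if $\mu_j\le0$, then $y_j\ge-\log2$.

Let $\alpha>2$. Applying (2) to the largest and smallest deviations at station $j$ shows that all deviations there lie between $\mu_{j-1}$ and $\mu_j$. Then (2) gives (a), with $t_0=1/\alpha$. At a slice's output, $z\le\max(\xi,\log2)$. So $\mu_j\le0$ forces $\xi\le\log2$, which gives (b).

Let $\alpha<1$. At the output, the left side of (1) is at least $d$, while its value under $\hat d$ is $O(\epsilon^\alpha)$. So if a slice puts at least a fixed positive fraction of its share on its output, then $\mu_j>0$ for small $\epsilon$. This gives (b).

Suppose next that $d<(1-\alpha)a$ at the input. The output then receives at least a fraction $\alpha$ of the share, so $\mu_j>0$. But at the input, the left side of (1) is at most $4$, while its value under $\hat d$ has order $1/\epsilon$. So $\mu_j<0$, a contradiction. Thus $d\ge(1-\alpha)a$ at the input, as is also true under $\hat d$.

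Consequently, the coefficient $\theta$ of slice $j$ at station $j$ lies in $[0,\frac12]$. The coefficient $\theta'$ of slice $j-1$ there lies in $[1-1/\alpha,\frac12]$. Solving their two equations (2) gives (a), with $t_j=(1-\theta)/(1-\theta\theta')\ge\alpha/(1+\alpha)$.

By (a) and $y_j\le\log2$, if $\mu_{j-1}$ is bounded below along the sequence, then $\mu_j$ is bounded above. By (a) and (b), if $\mu_{j-1}$ is bounded above, then $\mu_j$ is bounded below. Split the sequence according to the sign of $\mu_0$ and go twice around the ring. Since $N$ is odd, all $\mu_j$ are bounded, and by the equations just used, so are all $\xi$.

Every limit point solves (20) and (21), with $\xi=\tilde\xi=\mu$ in each pair. Hence it satisfies $\mu_0=-G(\alpha-1)^k\mu_0$ and is zero. Since $I-J$ is invertible, $R_\epsilon-\mathrm{id}$ is injective on a fixed neighborhood of $0$ for small $\epsilon$. So $\hat d$ is the only equilibrium for small $\epsilon$.

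*Non-convergence.* Fix such an $\epsilon$. By Lemma 1(ii), a convergent trajectory has a positive limit, which must be $\hat d$. We argue as in [9], using the center-stable manifold theorem [8, Theorem III.7]. At a fixed point of a local diffeomorphism with an eigenvalue of modulus greater than $1$, it places all points whose orbits stay in a small neighborhood on a submanifold of positive codimension.

The function $\det DR_\epsilon$ is real-analytic on a connected domain and nonzero at $0$, so it vanishes only on a null set. Preimages of null sets under $R_\epsilon$ are therefore null. The initial points whose orbits converge lie in the countable union of the iterated preimages of the submanifold, which is a null set. □

### Proof of Proposition 1

Use the ring above with $N=2$ single slices. A round is then a map $f$ of one variable, with $f(0)=0$. By Lemma 1(ii), it sends a compact interval with $0$ in its interior into itself.

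With equal shares, both stations are closed, and (20) and (21) give $f'(0)\to\alpha^{-2}>1$. For small $\epsilon$, the intermediate value theorem gives a further fixed point on each side of $0$.

With shares proportional to $1$ and $\epsilon^2$, one station is closed and the other is open. Then $f'(0)\to(\alpha-1)/(2\alpha)$, which is below $-1$ when $\alpha<1/3$. Following [10], suppose that $f$ has no point of period two, so that $f$ and $f\circ f$ have the same fixed points.

Just to the left of $0$ we have $f(\xi)>\xi>f(f(\xi))$. The second inequality fails at the left end of the interval. So there is a largest fixed point $\xi_0<0$, and both inequalities hold on $(\xi_0,0)$. But for $\xi$ slightly above $\xi_0$, the point $f(\xi)$ also lies in $(\xi_0,0)$. This gives $f(f(\xi))>f(\xi)>\xi$, a contradiction. □
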